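\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}
\pagestyle{plain}

\title{A short proof that interval patterns govern singularities of
Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of [Woo-Yong '08] that interval pattern
avoidance governs every semicontinuously stable property of Schubert varieties.

The original proof and the later one of [Woo '10] both compare transversal
slices. We compare open sets of the Schubert varieties directly, using one
matrix product with an explicit inverse. The Kazhdan-Lusztig slice lemma,
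determinantal equations, the pattern map theorem and the irreducibility of
Richardson varieties are all avoided.
\end{abstract}
\maketitle
\tableofcontents

\section{Overview}

To each permutation $w\in S_n$ there corresponds a Schubert variety $X_w$ in
the variety of complete flags. Given a local property $\cP$, such as being
singular or non-Gorenstein, one can ask:
\begin{itemize}
\item For which $w$ does $\cP$ hold somewhere on $X_w$?
\item At which points does it hold?
\end{itemize}

For $\cP=$ ``singular'', V.~Lakshmibai and B.~Sandhya \cite{LS} answered the
first question by pattern avoidance. A.~Woo and A.~Yong \cite{WY} introduced
\emph{interval} pattern avoidance and proved that it can express the answers
to both questions for every semicontinuously stable $\cP$. See \cite{survey}
for a survey, and \cite{LM} for applications to representation theory. The
purpose of this note is to simplify the proof of their theorem
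(Theorem~\ref{thm:main} below).

The difficulty is to show that, when $[u,v]$ embeds in $[x,w]$, the variety
$X_w$ near the point $e_x$ is the product of an affine space with $X_v$ near
$e_u$. We know of two earlier proofs. Both begin with a lemma of D.~Kazhdan
and G.~Lusztig \cite[Lemma~A.4]{KL}, which replaces each Schubert variety by a
transversal slice. Woo and Yong then obtain equations for the slices from a
theorem of W.~Fulton \cite{Fulton}, show by a combinatorial induction and a
rank argument that certain coordinates vanish, and match the remaining rank
conditions. The shorter proof of Woo \cite{Woo}, valid for all root systems,
embeds one slice in the other using the theorem of S.~Billey and T.~Braden on
the pattern map \cite[Theorem~10]{BB}. It finishes by comparing dimensions.
This requires the theorem of R.~Richardson \cite{Richardson} that a nonempty
intersection of a Schubert cell with an opposite cell is irreducible of the
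expected dimension.

Our observation is that the dimensions can be compared on $X_w$ itself, which
is irreducible simply because it is the closure of a cell. We enlarge a matrix
$g$ by inserting rows and columns, and multiply it by an upper triangular
matrix $a$ chosen so that $g$ is still a submatrix of the product. Both $g$
and $a$ can then be read off from the product, and together they have
$\dim X_w$ parameters. No slices are needed, and none of the four results just
cited is used.

Several ideas are borrowed. The insertion and deletion of rows and columns is
from \cite{WY}; it is a matrix form of the maps in \cite{BS, BB}. Ending with
a dimension count is from \cite{Woo}. Multiplying by upper triangular matrices
supported on inversions is the mechanism behind the Kazhdan-Lusztig lemma, as
made explicit in \cite[Lemma~3.2]{WY}. What is new is the direct comparison
and its inverse formula~\eqref{eqn:rho}; the statements we prove are known.

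Sections~2 and~3 contain definitions, and the whole proof is in Section~4.
Section~5, which the proof does not depend on, recovers the isomorphism of
slices and treats other root systems and fields. Until then we work over an
algebraically closed field $\Bbbk$ of any characteristic.

\section{Definitions and the main theorem}

The definitions in this section are those of \cite[Section~2]{WY}.

\subsection{Interval patterns}

An {\bf inversion} of $w\in S_n$ is a pair $i<j$ with $w(i)>w(j)$, and
$\ell(w)$ denotes the number of inversions. We write $\leq$ for Bruhat order,
which is graded by $\ell$.

Let $[u,v]$ and $[x,w]$ be Bruhat intervals in $S_m$ and $S_n$. An
{\bf interval pattern embedding} of $[u,v]$ into $[x,w]$ is a set
$I\subseteq\{1,\ldots,n\}$ of $m$ positions such that
\begin{itemize}
\item the entries of $x$ and of $w$ in these positions have the same relative
order as the entries of $u$ and of $v$, respectively;
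\item $x(j)=w(j)$ for all $j\notin I$; and
\item the posets $[u,v]$ and $[x,w]$ are isomorphic.
\end{itemize}
From the last condition we use only that the two posets have equal rank:
\begin{equation}
\label{eqn:length}
\ell(v)-\ell(u)=\ell(w)-\ell(x).
\end{equation}
If $[u,v]$ has no such embedding into any interval with top element $w$, then
$w$ {\bf avoids} $[u,v]$.

\subsection{Local properties}

A property $\cP$ of points of varieties is {\bf local} if it has the same
truth value at points with isomorphic pointed Zariski neighborhoods. It is
{\bf semicontinuously stable} if, moreover, it holds on a closed set and is
preserved by products with affine space. Precisely, we need the following.
\begin{enumerate}
\item[(P1)] The points of a Schubert variety at which $\cP$ holds form a
closed set, the {\bf $\cP$-locus}.
\item[(P2)] If $\cP$ holds at $p\in Y$, then it holds at
$(0,p)\in\Aff^d\times Y$.
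\end{enumerate}

Let $\mathfrak{S}$ be the set of all Bruhat intervals in all symmetric groups.
Give it the partial order $\prec$ generated by
\begin{enumerate}
\item[(i)] $[u,v]\prec[x,w]$ whenever $[u,v]$ has an interval pattern
embedding into $[x,w]$;
\item[(ii)] $[u,v]\prec[u',v]$ whenever $u'\leq u$.
\end{enumerate}
Let $\cI_\cP\subseteq\mathfrak{S}$ consist of those $[u,v]$ for which $\cP$
holds at the point $e_u$ of $X_v$. (This notation is recalled in Section~3.)

\begin{Theorem}[{\cite[Theorem~2.6]{WY}}]
\label{thm:main}
If $\cP$ is semicontinuously stable, then $\cI_\cP$ is an upper order ideal of
$(\mathfrak{S},\prec)$.
\end{Theorem}

\begin{corollary}[{\cite[Corollary~2.7]{WY}}]
\label{cor:main}
If $\cP$ is semicontinuously stable, there is a set
$A_\cP\subseteq\mathfrak{S}$ such that $\cP$ holds nowhere on $X_w$ exactly
when $w$ avoids every member of $A_\cP$.
\end{corollary}

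\section{Schubert varieties and their charts}

The facts in this section are standard; see \cite[Section~1.2]{Brion} or
\cite[Chapter~8]{Springer}.

\subsection{Schubert notation}

Let $B\subseteq GL_n$ be the group of upper triangular matrices, and $U_-$ the
group of lower triangular matrices with $1$'s on the diagonal. We use the same
letters in $GL_m$. A permutation $w$ is identified with the permutation matrix
whose $1$'s are in the positions $(w(i),i)$, and $e_w$ is the point $wB$ of
$GL_n/B$.

The orbit $Be_w$ is an affine space of dimension $\ell(w)$. Its closure, the
{\bf Schubert variety} $X_w$, is therefore irreducible of dimension $\ell(w)$.
It is the union of the orbits $Be_x$ with $x\leq w$. Since $GL_n\to GL_n/B$ is
an open map, the preimage of $X_w$ in $GL_n$ is the closure $\overline{BwB}$.

\subsection{Charts}

The set $xU_-$ consists of the matrices with a $1$ in each position $(x(i),i)$
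and $0$'s to the right of these $1$'s. The map $g\mapsto gB$ is an isomorphism
from $xU_-$ onto an open subset of $GL_n/B$. For $x\leq w$, it identifies the
variety
\[ Y_{x,w}:=xU_-\cap\overline{BwB} \]
with an open subset of $X_w$, and the matrix $x$ with $e_x$. In particular,
\begin{equation}
\label{eqn:irred}
Y_{x,w}\ \text{is irreducible of dimension}\ \ell(w).
\end{equation}

\section{A product decomposition and the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}}

Relations of type (ii) are handled by the usual closure argument.

\begin{lemma}
\label{lemma:closed}
If a semicontinuously stable property $\cP$ holds on $X_v$ at some point of
$Be_u$, then it holds on $X_v$ at $e_{u'}$ for all $u'\leq u$.
\end{lemma}

\begin{proof}
The $\cP$-locus is closed, and it is $B$-stable because $B$ acts on $X_v$ by
automorphisms. So it contains $\overline{Be_u}=X_u$, and hence $e_{u'}$.
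\end{proof}

Relations of type (i) are handled by the next theorem.
Example~\ref{exa:main} displays the matrices in its proof.

\begin{Theorem}
\label{thm:product}
Let $I$ be an interval pattern embedding of $[u,v]$ into $[x,w]$, and let
$d=\ell(x)-\ell(u)$. There is an isomorphism
\[ \Aff^d\times Y_{u,v}\cong Y_{x,w} \]
which takes $(0,u)$ to $x$.
\end{Theorem}

\begin{proof}
Put $J=x(I)=w(I)$, and write $z_{J,I}$ for the submatrix of a matrix $z$ with
rows $J$ and columns $I$.

For $g\in GL_m$, let $\iota(g)\in GL_n$ be the permutation matrix $w$ with its
submatrix $w_{J,I}$ overwritten by $g$. Outside this submatrix, the rows $J$
and the columns $I$ of $\iota(g)$ are zero. We have $\iota(v)=w$,
$\iota(u)=x$ and $\iota(uU_-)\subseteq xU_-$. Scalings, upward row operations
and rightward column operations on $g$ become operations of the same kinds on
$\iota(g)$. Hence $\iota(BvB)\subseteq BwB$, and by continuity
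$\iota(Y_{u,v})\subseteq Y_{x,w}$.

The group $B\cap xU_-x^{-1}$ acts on $Y_{x,w}$ by left multiplication, since
it preserves both $\overline{BwB}$ and $xU_-$. Its elements have $1$'s on the
diagonal, a free entry in position $(x(j),x(i))$ for each inversion $i<j$ of
$x$, and $0$'s elsewhere. Exactly $\ell(u)$ of these inversions have
$i,j\in I$. Therefore
\[ E:=\{a\in B\cap xU_-x^{-1}: a_{J,J}\text{ is the identity matrix}\} \]
is an affine space $\Aff^d$, with the identity as its origin. We claim that
\[ \mu:E\times Y_{u,v}\to Y_{x,w},\qquad \mu(a,g)=a\,\iota(g), \]
which takes $(1,u)$ to $x$, is an isomorphism.

As the columns $I$ of $\iota(g)$ vanish outside the rows $J$, we have
$(a\,\iota(g))_{J,I}=a_{J,J}\,g=g$. So the morphism
\begin{equation}
\label{eqn:rho}
\rho:Y_{x,w}\to GL_n\times uU_-,\qquad
\rho(z)=\big(z\,\iota(z_{J,I})^{-1},\ z_{J,I}\big)
\end{equation}
satisfies $\rho(\mu(a,g))=(a,g)$. Thus $\mu$ maps into the closed subvariety
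$Z=\rho^{-1}(E\times Y_{u,v})$ of $Y_{x,w}$, and visibly $\mu(\rho(z))=z$ for
$z\in Z$. Hence $\mu$ is an isomorphism onto $Z$. By \eqref{eqn:irred} and
\eqref{eqn:length},
\[ \dim Z=\ell(x)-\ell(u)+\ell(v)=\ell(w)=\dim Y_{x,w}. \]
Since $Y_{x,w}$ is irreducible, $Z=Y_{x,w}$.
\end{proof}

\begin{Example}
\label{exa:main}
Take $[u,v]=[1324,3412]$ and
$[x,w]=[\underline{24}1\underline{35},\underline{45}1\underline{23}]$. Here
$I=\{1,2,4,5\}$, $J=\{2,3,4,5\}$ and $d=2$. An element $a\in E$ has two free
entries, $a_{12}=s$ and $a_{14}=t$, and
\[
g=\begin{pmatrix}
1&0&0&0\\
g_{21}&g_{22}&1&0\\
g_{31}&1&0&0\\
g_{41}&g_{42}&g_{43}&1
\end{pmatrix},\quad
a\,\iota(g)=\begin{pmatrix}
s+tg_{31}&t&1&0&0\\
1&0&0&0&0\\
g_{21}&g_{22}&0&1&0\\
g_{31}&1&0&0&0\\
g_{41}&g_{42}&0&g_{43}&1
\end{pmatrix}.
\]
Deleting row $1$ and column $3$ returns $g$, after which row $1$ gives $t$ and
$s$. As $g$ runs over the fourfold $Y_{u,v}$, these matrices form a closed
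six-dimensional subvariety of $Y_{x,w}$. Since $\ell(w)=6$, they fill it.\qed
\end{Example}

\noindent
\emph{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}:}
Let $[u,v]\in\cI_\cP$. If $[u,v]$ embeds into $[x,w]$, then
$[x,w]\in\cI_\cP$ by Theorem~\ref{thm:product} and (P2). If $u'\leq u$, then
$[u',v]\in\cI_\cP$ by Lemma~\ref{lemma:closed}. These relations generate
$\prec$, so the theorem follows.

For the corollary, take $A_\cP=\cI_\cP$. If a member of $\cI_\cP$ embeds into
some $[x,w]$, then $\cP$ holds at $e_x\in X_w$ by the theorem. Conversely,
suppose $\cP$ holds at a point of $X_w$, lying in $Be_x$ say. Then
$[x,w]\in\cI_\cP$ by Lemma~\ref{lemma:closed}, and $[x,w]$ embeds into
itself.\qed

\section{Final remarks}

\subsection{Kazhdan-Lusztig varieties}

The isomorphism of slices, on which the earlier proofs rest, is now a
consequence. The slice $\cN_{x,w}$ is the scheme-theoretic intersection of
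$X_w$ with the opposite cell $U_-e_x$. (Its determinantal equations are given
in \cite[Section~3.2]{WY}.) In our chart it is $Y_{x,w}\cap U_-x$, cut out by
the vanishing of the entries above the $1$'s of $x$.

\begin{corollary}[{\cite[Theorem~4.2]{WY}}]
Under the hypothesis of Theorem~\ref{thm:product}, $\iota$ restricts to an
isomorphism of schemes $\cN_{u,v}\cong\cN_{x,w}$.
\end{corollary}

\begin{proof}
Let $(a,g)$ be a point of $E\times Y_{u,v}$ with values in any commutative
$\Bbbk$-algebra. If $g\in U_-u$, then $\iota(g)\in U_-x$. Conversely, suppose
$z=a\,\iota(g)$ lies in $U_-x$. Then $g=z_{J,I}\in U_-u$, and so
$a=z\,\iota(g)^{-1}\in U_-\cap B=\{1\}$. Thus the isomorphism $\mu$ carries
$\{1\}\times\cN_{u,v}$ onto $\cN_{x,w}$.
\end{proof}

\subsection{Other root systems}

The same argument proves Theorem~\ref{thm:product} in the setting of
\cite{Woo}. Let $G$ be connected reductive, with maximal torus $T$, Borel
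subgroup $B\supseteq T$, opposite unipotent subgroup $U_-$, and roots
$R=R^+\sqcup R^-$. Let $G'\supseteq T$ be a Levi subgroup, not necessarily
standard, with roots $R'$. Put $B'=B\cap G'$ and $U'_-=U_-\cap G'$. In an
interval pattern embedding, $u$ and $v$ belong to the Weyl group of $G'$,
where their lengths are measured, and \eqref{eqn:length} holds. Moreover
$x=uy$ and $w=vy$ for an element $y$ with $R'\cap yR^+=R'\cap R^+$.

Since $B'\subseteq yBy^{-1}$, there is a $G'$-equivariant map
$\iota:G'/B'\to G/B$ given by $gB'\mapsto gyB$. It takes $e_u$ to $e_x$ and
$X_v$ into $X_w$. Identify $uU'_-u^{-1}$ and $xU_-x^{-1}$ with their open
orbits through $e_u$ and $e_x$, and let $Y_{u,v}$ and $Y_{x,w}$ be the parts
of $X_v$ and $X_w$ in these charts. Then $\iota$ becomes the inclusion of the
group with roots $R'\cap xR^-$ into the group with roots $xR^-$.

Let $E\subseteq B$ be the product, in some order, of the root subgroups for
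the $\ell(x)-\ell(u)$ roots in $(R^+\cap xR^-)\setminus R'$. Multiplication
identifies each of the two charts with the product of its root subgroups,
taken in any order \cite[Proposition~8.2.1]{Springer}. So $(a,g)\mapsto ag$ is
a closed embedding of $E\times Y_{u,v}$ into $Y_{x,w}$, and it is onto by the
same dimension count.

\subsection{Other fields}

Theorem~\ref{thm:product} holds over an arbitrary field, because $\mu$ and
$\rho$ have integer coefficients and the formation of $X_w$ commutes with
field extension. So do Theorem~\ref{thm:main} and Corollary~\ref{cor:main},
where points are now scheme-theoretic and stability means that the $\cP$-locus
of $\Aff^d\times Y$ is the preimage of that of $Y$. Only
Lemma~\ref{lemma:closed} needs a comment. The unipotent radical $U$ of $B$ is
an affine space, so the automorphism $(b,p)\mapsto(b,bp)$ of $U\times X_v$
shows that the $\cP$-locus is $U$-stable. This suffices, since $Ue_u=Be_u$.

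\end{document}
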